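\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\RR}{\mathbb R^2}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\A}{\mathcal A}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}

\title{A sharp threshold for staircasing in total variation denoising}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Rudin--Osher--Fatemi model in a planar domain, applied to a
piecewise Lipschitz image corrupted by Gaussian noise of Hurst index $H$. If
$H<\frac12$, the minimizer is almost surely locally constant on an open set of
full measure. This holds for every anisotropy, including the Euclidean and
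$l^1$ norms, for every regularization parameter, and for arbitrarily weak
noise. If $H>\frac12$ and the anisotropy is smooth and elliptic, the minimizer
is almost surely locally Lipschitz wherever the clean image is, although the
datum is only H\"older continuous. The threshold is sharp for the $l^1$
anisotropy as well. The main tool is a multiscale estimate for integrals of the
noise along curves whose curvature is prescribed by the noise itself.
\end{abstract}

\tableofcontents

\section{Introduction}

The denoising model of Rudin, Osher and Fatemi \cite{ROF}, in the anisotropic
form of \cite{EO}, assigns to a noisy image $f$ on a bounded Lipschitz domain
$\Omega\subset\RR$ the minimizer $u$ of
\begin{equation}\label{rof}
\int_\Omega|Du|_\varphi+\frac1{2\lambda}\int_\Omega(u-f)^2\dd x .
\end{equation}
Here $\lambda>0$ and $|\cdot|_\varphi$ is a norm on $\RR$. The best known side
effect of the model is \emph{staircasing}: in the presence of noise, smooth
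shading is turned into a collection of flat patches.

Staircasing is well understood in one dimension, where $u$ is locally constant
wherever it differs from $f$ \cite{Ring}, and in finite-dimensional models
\cite{Nik}. Much less is known for \eqref{rof}. Flat zones occur near extrema
\cite{Jal}, and flat zones of the clean image can be stable under small noise
\cite{CDPP}. {\L}asica, Moll and Mucha \cite{LMM} proved that for the $l^1$
norm, data piecewise constant on rectangles produce minimizers of the same
kind, and proposed to regard such solutions as the generic ones. In the other
direction, $u$ inherits continuity, H\"older and Lipschitz bounds from $f$
under suitable assumptions \cite{CCN,LMM,Mer,Por}. For recent work on level
sets in the discrete model we refer to \cite{Zh}. To our knowledge, none of the
existing results decides whether noise turns a smooth planar image into a
piecewise constant one.

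In this paper we show that the answer depends on the roughness of the noise,
and we find the threshold. We take $f=g+\xi$, where the clean image $g$ is
bounded, and locally Lipschitz in an open set $U\subset\Omega$. The noise $\xi$
is a Gaussian field with spectral density comparable to $|k|^{-2-2H}$ at high
frequencies, where $0<H<1$. Mat\'ern fields and fractional Brownian fields are
the standard examples. We prove the following.
\begin{itemize}
\item If $H<\frac12$, then for every norm and every $\lambda$, almost surely
$u$ is locally constant on an open subset of $U$ of full measure
(Theorem~\ref{stair}).
\item If $H>\frac12$ and the norm is smooth and elliptic, for instance
Euclidean, then almost surely $u$ is locally Lipschitz in $U$
(Theorem~\ref{lip}).
\item If $H>\frac12$, the first conclusion fails for the $l^1$ norm too
(Theorem~\ref{lone}).
\end{itemize}
Thus, in the classical model, a noisy ramp is restored as a devil's staircase
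below the threshold, and as a locally Lipschitz function above it. We do not
settle the critical case $H=\frac12$.

A formal computation explains the value $\frac12$. For the Euclidean norm and
$f=x_2+\xi$ with small $\xi$, linearization gives $u\approx x_2+v$, where
$v-\lambda\partial_1^2v=\xi$. The noise is averaged along level lines, but not
across them, and
\[
\E|\partial_2v|^2\approx\int_{|k|\ge1}
\frac{k_2^2\,|k|^{-2-2H}}{(1+\lambda k_1^2)^2}\dd k
\]
is finite exactly when $H>\frac12$. The difficulty in making use of this
observation is that the level lines depend on the noise. Being minimizers, they
seek out the places where it averages badly.

We deal with this in Theorem~\ref{multi}. A level line $\partial\{u>t\}$ has
anisotropic curvature $(f-t)/\lambda$. We show that the arcs of such curves of
length about $\eps^{|H-1/2|}$ lie within distance $\eps$ of a family of
polynomially many curves, and that this family depends only on the frequencies
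of the noise below $1/\eps$. Frequencies of order $1/\eps$ are independent of
the family, so they average along all level lines at once. For $H>\frac12$
this yields a Lipschitz bound.

For $H<\frac12$ we count degrees of freedom. The derivative of the map
$f\mapsto u$ is a non-negative symmetric operator which fixes the
characteristic function of every superlevel set of $u$. If $u$ is not piecewise
constant, the trace of this operator on frequencies below $1/\eps$ is therefore
at least of order $1/\eps$. Gaussian integration by parts expresses the same
trace through integrals of the noise along level lines, and
Theorem~\ref{multi} shows that it is of smaller order.

Several of these ideas have antecedents. In finite dimension, Stein's identity
relates the degrees of freedom of the total variation estimator to its number
of flat regions \cite{TT}. Integrals along translates of a curve, and
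inequalities such as \eqref{young} below, come from the theory of
regularization by noise \cite{Dav,CG}. The balance between stiffness and noise
that dictates the length of our arcs is familiar from the study of interfaces
in random media, see e.\,g.\ \cite{DEHP}. A one-dimensional relative of
Theorem~\ref{stair} is the devil's staircase in the Burgers equation with
Brownian data \cite{Sin}.

Section~\ref{prelim} collects the facts we need about minimizers and about the
noise. Section~\ref{lines} contains the multiscale estimate. We treat
$H<\frac12$ in Section~\ref{rough} and $H>\frac12$ in Section~\ref{smooth},
and we close with examples and conclusions.

\section{Notation and preliminaries}\label{prelim}

We write $|E|$ for the Lebesgue measure of $E$, and $\langle\cdot,\cdot\rangle$
for the product in $L^2(\Omega)$. Positive constants $c$, $C$ may change from
line to line. Replacing $|\cdot|_\varphi$ with $\lambda|\cdot|_\varphi$, we
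assume that $\lambda=1$.

\subsection{The minimizer and its level sets}

We call $\varphi$ \emph{regular} if $|\cdot|_\varphi^2$ is smooth with positive
definite Hessian away from the origin. Every norm is a limit of regular ones.
The Wulff shape $W_\varphi$ is the unit ball of the dual norm. For regular
$\varphi$ we parametrize $\partial W_\varphi$ counterclockwise by arclength
$p\in\mathbb R$ and denote by $T(p)$ its unit tangent. The angle
$\vartheta(p)=\int_0^p|T'|$ increases by $2\pi$ over each period.

Let $u=R_\varphi(f)=R(f)$ be the minimizer of \eqref{rof}, and let
$E_t=\{u>t\}$. The following facts are standard. See \cite{CCCNP} and
\cite[Section 2]{Mer} for (i)--(iii), and \cite{ASS,Bom} for the regularity
theory behind (iv).

\begin{lemma}\label{facts}
\begin{itemize}
\item[(i)] The map $R$ is $1$-Lipschitz on $L^2(\Omega)$ and is the gradient of
a convex function. It preserves order and commutes with adding constants, so it
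is also $1$-Lipschitz for the supremum norm. If $\varphi_k\to\varphi$ and
$f_k\to f$ in $L^2$, then $R_{\varphi_k}(f_k)\to R_\varphi(f)$ in $L^2$.
\item[(ii)] For every $t$, the set $E_t$ minimizes
$\Per_\varphi(E,\Omega)-\int_E(f-t)$. The function $f-u$ is a subgradient of
the total variation both at $u$ and at $\chi_{E_t}$.
\item[(iii)] Let $f$ be bounded. Then
$\Per_\varphi(E_t,\Omega)\le2|\Omega|\,\|f\|_\infty$. If $\{u>t\}$ or $\{u<t\}$
has density zero at a point of $\Omega$, then it is negligible in a
neighborhood of that point.
\item[(iv)] Let $f$ be bounded and $\varphi$ regular. In a square centered at
any $z\in\partial E_t\cap\Omega$ and aligned with the tangent at $z$, the set
$E_t$ is the subgraph of a $C^{1,1}$ function. The size of the square and the
$C^{1,1}$ bound depend only on $\varphi$, $\|f\|_\infty$ and
$\mathrm{dist}(z,\partial\Omega)$. Where $f$ is continuous, $\partial E_t$ is
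$C^2$ and has anisotropic curvature $f-t$. That is, its arclength
parametrization $x$, with $E_t$ on the left, satisfies
\begin{equation}\label{ode}
x'=T(p),\qquad p'=f(x)-t
\end{equation}
for some $C^1$ function $p$.
\end{itemize}
\end{lemma}

\subsection{The noise}

Throughout, $f=g+\xi$, where $g\in L^\infty(\Omega)$ is locally Lipschitz in an
open set $U\subset\Omega$, and $\xi$ is a centered stationary Gaussian field on
$\RR$ with
\[
\E\,\xi(x)\xi(y)=\int e^{ik\cdot(x-y)}\sigma(k)\dd k,\qquad
c|k|^{-2-2H}\le\sigma(k)\le C|k|^{-2-2H}\quad\text{for }|k|\ge1 .
\]
The frequencies $|k|<1$ form an independent smooth field. We condition on it
and absorb it into $g$, so that $\sigma=0$ for $|k|<1$. The same reduction
covers fractional Brownian fields. We put
\[
\eps_j=2^{-j},\qquad \xi=\sum_{j\ge0}\xi_j,\qquad f_J=g+\sum_{j<J}\xi_j,
\]
where $\xi_j$ carries the frequencies $2^j\le|k|<2^{j+1}$. The fields $\xi_j$
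are smooth and independent. For general facts on Gaussian measures we refer to
\cite{Bog}.

\begin{lemma}\label{deriv}
Almost surely, $R$ has a G\^ateaux derivative $R'$ at $f$. It is a non-negative
symmetric operator, and there is a symmetric measure $\pi\ge0$ on
$\overline\Omega\times\overline\Omega$, of mass $|\Omega|$, such that
$\langle R'v,w\rangle=\int w(x)v(y)\dd\pi$ for continuous $v,w$. If
$S_1,\dots,S_N$ are disjoint sets of positive measure of the form
$\{a<u\le b\}$, then
\begin{equation}\label{proj}
\langle R'v,v\rangle\ge\sum_{i=1}^N\frac1{|S_i|}\Big(\int_{S_i}v\Big)^2
\qquad\text{for all }v\in L^2(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
The Fourier transform of a non-zero compactly supported measure is analytic, so
it cannot vanish on $\{|k|\ge1\}$. Hence the law of $f$ in $L^2(\Omega)$ is a
non-degenerate Gaussian measure. A Lipschitz map between separable Hilbert
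spaces is G\^ateaux differentiable almost everywhere with respect to any such
measure \cite{Phe}.

By Lemma~\ref{facts}(i), $R'$ is symmetric and non-negative, it preserves
positivity, and $R'1=1$. Thus it is a symmetric Markov operator, and $\pi$ is
the associated joint measure. By Lemma~\ref{facts}(ii),
$R(f+s\chi_{E_t})=u+s\chi_{E_t}$ for $s\ge0$, so $R'\chi_{E_t}=\chi_{E_t}$ for
every $t$. Consequently $R'$ is the identity on the span of the $\chi_{S_i}$.
Being symmetric and non-negative, it dominates the orthogonal projection onto
this span, which is \eqref{proj}.
\end{proof}

\subsection{Integrals along curves}

For a smooth function $\eta$ and a curve $x\colon[0,L]\to\RR$ we set
\[
[\eta]_x=\sup_{|y|\le1,\ \tau\le L}\Big|\int_0^\tau\eta(x(s)+y)\dd s\Big|,
\]
and we define $[\eta]^*_x$ in the same way with $|y|\le2$. For two curves on
the same interval, let $d(x,\tilde x)=|x(0)-\tilde x(0)|+\int|x'-\tilde x'|$.
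If $d(x,\tilde x)\le1$, then
\begin{equation}\label{young}
\Big|\int_0^\tau\big(\eta(\tilde x)-\eta(x)\big)\dd s\Big|
\le2\,d(x,\tilde x)\,[\nabla\eta]_x .
\end{equation}
Indeed, put $F(\tau,y)=\int_0^\tau\eta(x(s)+y)\dd s$ and $z=\tilde x-x$. By the
chain rule, the integral in \eqref{young} equals
$F(\tau,z(\tau))-F(\tau,0)-\int_0^\tau\nabla_yF(s,z(s))\cdot z'(s)\dd s$.
Applying \eqref{young} to translates of both curves, we also get
\begin{equation}\label{transfer}
[\eta]_{\tilde x}\le[\eta]_x+2\,d(x,\tilde x)\,[\nabla\eta]^*_x .
\end{equation}

For $0<\eps\le1$, an \emph{$\eps$-field} is a centered stationary Gaussian
field whose components have spectral densities supported in $\{|k|\le4/\eps\}$
and bounded by $C\eps^{2+2H}$. Thus $\xi_j$ is an $\eps_j$-field. If $\eta$ is
an $\eps$-field, then so is $\eps\nabla\eta$, with a larger constant.

\begin{lemma}\label{gauss}
Let $\eta$ be an $\eps$-field and let $s>0$.
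\begin{itemize}
\item[(i)] For a bounded set $Q$, we have
$\Pp(\sup_Q|\eta|>s\eps^H)\le C\eps^{-2}e^{-cs^2}$.
\item[(ii)] Let $x$ be a deterministic unit speed curve of length at most
$\ell\le1$, with $|x'-x'(0)|\le1$. Then
$\Pp\big([\eta]^*_x>s\,\eps^{H+1/2}\ell^{1/2}\big)\le C\eps^{-5}e^{-cs^2}$.
\end{itemize}
\end{lemma}

\begin{proof}
The field $\eps^{-H}\eta(\eps\,\cdot)$ and each of its derivatives have
variance bounded independently of $\eps$. By the Sobolev embedding and Borell's
inequality, its supremum over a unit square has a uniform Gaussian tail.
Covering $Q$ by $C\eps^{-2}$ squares of side $\eps$ gives (i).

For (ii), choose coordinates in which $x_1'\ge\frac12$. For fixed $k_2$,
Plancherel's identity in the variable $x_1$ gives
$\int|\int_0^\tau e^{ik\cdot x(s)}\dd s|^2\dd k_1\le4\pi\ell$. Integrating over
$|k_2|\le4/\eps$, we see that the Gaussian variable $F(\tau,y)$ defined above
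has variance at most $C\eps^{1+2H}\ell$. We apply a union bound on a grid of
mesh $\ell\eps$ in $\tau$ and $\eps^2$ in $y$. Between grid points, $F$ changes
by at most $C\ell\eps\sup(|\eta|+\eps|\nabla\eta|)$, which is controlled by (i).
\end{proof}

In particular, $f_J\to f$ uniformly almost surely, and $\sup_J\|f_J\|_\infty$
has finite moments of all orders.

\section{The noise along curves of prescribed curvature}\label{lines}

In this section $H\ne\frac12$ and $\varphi$ is regular. We set
\[
\theta=|H-\tfrac12|,\qquad \beta=H+\tfrac12+\tfrac\theta4,\qquad
\ell_j=\rho\,\eps_j^\theta,
\]
where $\rho>0$ is a small parameter. Note that $\beta>\theta$ and
$\beta+\theta>1$.

Fix a closed disc $B\subset U$ and $K\ge1$ such that
$K^{-1}\le\mathcal H^1(\partial W_\varphi)\le K$. We work in one of two
regimes:
\begin{itemize}
\item[(I)] $\varphi$ is any such norm, and we consider only curves with
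$|p'|\ge K^{-1}$;
\item[(II)] $\varphi$ also satisfies $|T'|\le K$, and no lower bound on $|p'|$
is imposed.
\end{itemize}

\begin{defn}
An \emph{arc} is a $C^1$ pair $(x,p)$ on a compact interval, with $x\in B$,
$x'=T(p)$ and $|p'|\le K$, and in regime (I) also $|p'|\ge K^{-1}$. It is a
\emph{$j$-arc} if its length and the oscillation of $\vartheta(p)$ are both at
most $\ell_j$. It is \emph{driven by $f_J$} if $p'=f_J(x)-t$ for a constant $t$
with $|t|\le K$.
\end{defn}

Let $i\ge j$. Every $i$-arc is a $j$-arc, and every $j$-arc splits into at most
$C\ell_j/\ell_i$ $i$-arcs. An arbitrary arc of length $L$ splits into at most
$C(1+L)/\ell_j$ $j$-arcs. These statements hold because $\vartheta(p)$ is
monotone in regime (I), with total variation at most $C(1+L)$, and is
$K^2$-Lipschitz in regime (II).

\begin{thm}\label{multi}
For each $j\ge0$, let $\eta_j$ be an $\eps_j$-field independent of
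$\xi_0,\dots,\xi_{j-1}$, with a constant uniform in $j$. If $\rho\le\rho_0$,
then outside an event of probability at most $Ce^{-c/\rho}$ we have
\begin{equation}\label{main}
[\xi_j]_x+\eps_j[\nabla\xi_j]_x+[\eta_j]_x\le\eps_j^\beta
\end{equation}
for all $j<J$ and all $j$-arcs driven by $f_J$. The constants $\rho_0,c,C$
depend on $\varphi$ only through $K$.
\end{thm}

\begin{proof}
Let $C_1=C_1(K,H)$ be a constant fixed in Step 3. Denote by $\A_j$ the set of
$j$-arcs, parametrized on intervals $[0,L]$, such that for some $|t|\le K$
\begin{gather}
\Big|p(\tau)-p(0)-\int_0^\tau(f_j(x)-t)\dd s\Big|\le C_1\eps_j^\beta
\quad\text{for all }\tau\le L,\label{resid}\\
[\nabla\xi_i]_x\le2\eps_i^{\beta-1}\quad\text{for all }i<j.\label{low}
\end{gather}
The random set $\A_j$ depends only on $\xi_0,\dots,\xi_{j-1}$.

\smallskip\noindent\emph{Step 1. Covering.}
We normalize $p(0)$ to lie in the first period, and we record the parameters
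$L$, $x(0)$, $p(0)$, $\vartheta(p(0))$, $t$ of an arc with precision
$\rho\eps_j$. This divides $\A_j$ into at most $C(\rho\eps_j)^{-6}$ classes.
Take $(x,p)$ and $(\tilde x,\tilde p)$ in the same class, restricted to their
common interval. Put $d=d(x,\tilde x)$ and $\kappa=\|p-\tilde p\|_\infty$. Note
that $d\le4\rho\le1$. We claim that
\begin{equation}\label{turn}
\int|T(p)-T(\tilde p)|\dd s\le C\ell_j\kappa .
\end{equation}
In regime (II) this is clear. In regime (I), both $p$ and $\tilde p$ take
values in an interval $P$ with $\int_P|T'|\le3\ell_j$. By Fubini's theorem, the
left hand side is at most
\[
\int_P|T'(q)|\,\big|\{s\colon|p(s)-q|\le\kappa\}\big|\dd q\le6K\ell_j\kappa .
\]

Next we subtract the two instances of \eqref{resid}. Using the Lipschitz bound
on $g$ in $B$, together with \eqref{young} and \eqref{low}, we obtain
\[
\kappa\le2\rho\eps_j+2C_1\eps_j^\beta
+C\Big(1+\sum_{i<j}\eps_i^{\beta-1}\Big)d .
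\]
Since $\beta+\theta>1$, we have $\ell_j\eps_j^\beta\le\rho\eps_j$ and
$\ell_j\sum_{i<j}\eps_i^{\beta-1}\le\rho\sum_i\eps_i^{\beta+\theta-1}\le C\rho$.
Hence \eqref{turn} gives $d\le C\rho\eps_j+C\rho d$, and so
$d\le C\rho\eps_j$ if $\rho_0$ is small.

Choose one arc in each class and prolong it by a straight segment to length
$\ell_j$. We call the resulting curves \emph{reference curves}. Lengths within
a class differ by at most $\rho\eps_j$. Thus, for small $\rho_0$, every element
of $\A_j$ is at distance $d\le\eps_j$ from an initial piece of a reference
curve.

\smallskip\noindent\emph{Step 2. Averaging.}
Condition on $\xi_0,\dots,\xi_{j-1}$, so that the reference curves become
deterministic. Let $\eta$ be one of $\xi_j$, $\eps_j\nabla\xi_j$, $\eta_j$. On
each reference curve we apply Lemma~\ref{gauss}(ii) to $\eta$ and to
$\eps_j\nabla\eta$, with $s=\frac19\rho^{-1/2}\eps_j^{-\theta/4}$. For this
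choice, $s\eps_j^{H+1/2}\ell_j^{1/2}=\frac19\eps_j^\beta$. By \eqref{transfer},
the bound \eqref{main} holds on the whole of $\A_j$, except with probability at
most
\[
C\rho^{-6}\eps_j^{-11}\exp\big(-c\rho^{-1}\eps_j^{-\theta/2}\big).
\]
The exceptional event is a projection of a Borel set, hence measurable in the
completed probability space, and its definition does not involve the choice of
reference curves. The sum of these probabilities over $j$ is at most
$Ce^{-c/\rho}$. From now on we assume that \eqref{main} holds on $\A_j$ for
every $j$.

\smallskip\noindent\emph{Step 3. Continuation.}
It remains to show that $j$-arcs driven by $f_J$ belong to $\A_j$ when $j<J$.
Fix $J$ and an arc on $[0,L]$ driven by $f_J$. Let $\omega(\tau)$ be the
supremum of
\[
\eps_j^{-\beta}\big([\xi_j]_y+\eps_j[\nabla\xi_j]_y\big)
\]
over all $j<J$ and all $j$-arcs $y$ contained in $x|_{[0,\tau]}$. Only finitely
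many smooth fields are involved, so $\omega$ is continuous, and $\omega(0)=0$.

Suppose that $\omega(\tau)\le2$, and let $y$ be one of these $j$-arcs. It is an
$i$-arc for every $i<j$, so it satisfies \eqref{low}. For $j\le i<J$ we split
it into $i$-arcs. The left hand side of \eqref{resid} is then at most
\[
\sum_{j\le i<J}[\xi_i]_y\le C\sum_{i\ge j}\frac{\ell_j}{\ell_i}\eps_i^\beta
=C\eps_j^\theta\sum_{i\ge j}\eps_i^{\beta-\theta}\le C_1\eps_j^\beta ,
\]
where we used $\beta>\theta$, and the last inequality defines $C_1$. Thus
$y\in\A_j$, and Step 2 gives $\omega(\tau)\le1$. By continuity, $\omega\le1$ on
$[0,L]$. Hence all the $j$-arcs in question belong to $\A_j$.
\end{proof}

\section{The minimization problem with rough noise}\label{rough}

Regime (I) applies only where the curvature $f-u$ of the level lines is not
zero. We first check that little is lost in this way.

\begin{lemma}\label{contact}
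If $H<\frac12$, then almost surely $|\{u=f\}|=0$.
\end{lemma}

\begin{proof}
Let $B$ be a closed disc in $\Omega$ and let $Z=B\cap\{u=f\}$. For small $y$,
the variance of $\xi(x+y)-\xi(x)$ is at least $c|y|^{2H}$. Therefore
\[
\E\,\big|\{x\in B\colon|f(x+y)-f(x)|\le|y|^{1/2}\}\big|\le C|y|^{1/2-H}.
\]
On the other hand,
\[
\big|\{x\in B\colon|u(x+y)-u(x)|>|y|^{1/2}\}\big|\le|y|^{1/2}|Du|(\Omega).
\]
These two sets cover $Z\cap(Z-y)$, so $|Z\cap(Z-y)|\to0$ in probability as
$y\to0$. But this quantity always tends to $|Z|$.
\end{proof}

\begin{thm}\label{stair}
Let $0<H<\frac12$ and let $|\cdot|_\varphi$ be any norm. Almost surely, the
minimizer of \eqref{rof} with datum $f=g+\xi$ is locally constant on an open
subset of $U$ whose complement in $U$ has measure zero.
\end{thm}

\begin{proof}
Let $\mathcal N$ be the set of points at which $u$ takes a value $t$ with
$|\{u=t\}|=0$. The main task is to prove that $|\mathcal N\cap U|=0$. Fix a
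closed disc $B\subset U$, and a smooth function $0\le\zeta\le1$, compactly
supported in the interior of $B$ and equal to $1$ on the concentric disc of
half the radius. Fix also $0<\delta<1$ and $|t_0|\le1/\delta$. Let $G$ be the
event
\[
\|f\|_\infty<1/\delta,\qquad \operatorname*{ess\,sup}_Bu<t_0-\delta,\qquad
\min_Bf>t_0+2\delta .
\]
In Steps 1--3 we show that $m=\int_{\mathcal N}\zeta^2$ vanishes almost surely
on $G$.

Define $G_n$ in the same way, with $f_n$ and $R(f_n)$ in place of $f$ and $u$.
It depends only on $\xi_0,\dots,\xi_{n-1}$, and $G\subset\liminf_nG_n$ by
Lemma~\ref{facts}(i). Let $V_n$ be the event
$\sum_{j\ge n}\|\xi_j\|_{L^\infty(\Omega)}\le\delta$. By Lemma~\ref{gauss}(i),
the probability of its complement decays faster than any power of $\eps_n$. On
$G_n\cap V_n$ we have, for all $J\ge n$,
\begin{equation}\label{onG}
\|f_J\|_\infty\le2/\delta,\qquad f_J\ge t_0+\delta\ \text{ in }B,\qquad
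u\le t_0\ \text{ in }B.
\end{equation}
Below, $n$ is large and the constants do not depend on it.

\smallskip\noindent\emph{Step 1. Integration by parts.}
Let $0\le\mu\le1$ be smooth and radial, equal to $1$ for $|k|\le1$ and to $0$
for $|k|\ge2$. Put
\[
\Phi_j(x)=\frac1{(2\pi)^2}\int\mu(\eps_jk)e^{ik\cdot x}\dd k
=\eps_j^{-2}\Phi_0(x/\eps_j).
\]
Let $h_j$ be the field obtained from $\xi$ by the Fourier multiplier
$(2\pi)^{-2}(\mu(\eps_{j+1}k)-\mu(\eps_jk))/\sigma(k)$. Its frequencies lie in
$\{2^j\le|k|\le2^{j+2}\}$, so it is independent of $\xi_0,\dots,\xi_{j-1}$.
Moreover,
\[
\E\,h_j(x)\xi(y)=(\Phi_{j+1}-\Phi_j)(x-y).
\]
Let $Y$ be a variable in the Gaussian space generated by $\xi$, independent of
$\xi_0,\dots,\xi_{n-1}$. Differentiating the Cameron--Martin formula, which is
legitimate because $R$ is Lipschitz, we get
\[
\E\big[\chi_{G_n}\langle u,w\rangle Y\big]
=\E\big[\chi_{G_n}\langle R'(\E[Y\xi]),w\rangle\big]
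\qquad\text{for }w\in L^2(\Omega).
\]
We apply this to each term of the Fourier series of the smooth function
$\zeta^2h_j$ on a square containing $\overline\Omega$. For $j\ge n$ the result
is
\begin{equation}\label{ibp}
\E\Big[\chi_{G_n}\int\zeta^2u\,h_j\Big]
=\E\Big[\chi_{G_n}\int\zeta(x)^2(\Phi_{j+1}-\Phi_j)(x-y)\dd\pi\Big].
\end{equation}

\smallskip\noindent\emph{Step 2. Upper bound.}
We claim that
\begin{equation}\label{upper}
\Big|\E\Big[\chi_{G_n}\int\zeta^2u\,h_j\Big]\Big|\le C\eps_j^{-1+\theta/8}
\qquad\text{for }n\le j<3n .
\end{equation}
Write $h_j=\Delta\Psi_j$, with $\Psi_j$ having the same frequencies. The
spectral density of $\Psi_j$ is at most $C\eps_j^{2-2H}$. Hence
$\eps_j^{2H}\Psi_j$ and $\eta_j=\eps_j^{1+2H}\nabla\Psi_j$ are $\eps_j$-fields.

Take regular norms $\varphi_J\to\varphi$ and put
$u_J=\min\{R_{\varphi_J}(f_J),t_0\}$ for $J>3n$. On $G_n\cap V_n$ we have
$u_J\to u$ in $L^2(B)$, by \eqref{onG} and Lemma~\ref{facts}(i). For each $J$
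we apply Theorem~\ref{multi} to $\varphi_J$, in regime (I), with
$\rho=\eps_j^{\theta/8}$ and with $K\ge4/\delta$ independent of $J$.

The exceptional event of that theorem and the complement of $V_n$ have
probability smaller than any power of $\eps_j$, uniformly in $J$. The second
moments of $\int\zeta^2u_Jh_j$ and $\int\zeta^2uh_j$ are bounded by a fixed
power of $1/\eps_j$. By the Cauchy--Schwarz inequality, these events contribute
at most $C$ to the expectations. On the rest of $G_n$ we write
\[
\int\zeta^2u_Jh_j=-\int\zeta^2\nabla\Psi_j\cdot Du_J
+\int\Psi_j\,\mathrm{div}(u_J\nabla\zeta^2).
\]
The last term is bounded by $C\sup_B|\Psi_j|$, since $u_J$ is bounded in $BV$.
By Lemma~\ref{gauss}(i), its expectation is at most $C\eps_j^{-1/2}$.

By the coarea formula, the first term is an integral over $t\in[-2/\delta,t_0]$
of $\int_{\Gamma_t}\zeta^2\nabla\Psi_j\cdot\nu\dd\mathcal H^1$. Here
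$\Gamma_t=\partial\{R_{\varphi_J}(f_J)>t\}$ and $\nu$ is its normal. By
\eqref{ode} and \eqref{onG}, the part of $\Gamma_t$ inside $B$ consists of arcs
driven by $f_J$, with $\delta\le p'\le4/\delta$. Their total length is at most
$C$. An arc meeting the support of $\zeta$ either reaches $\partial B$, or
closes up, in which case $p$ runs through a full period. In both cases its
length is at least $c$, so there are at most $C$ such arcs. Together they split
into at most $C/\ell_j$ $j$-arcs.

On a $j$-arc $x$, the function $\zeta^2\nu$ is bounded and has variation at
most $C$. Integrating by parts along the arc and using \eqref{main}, we bound
its contribution by $C[\nabla\Psi_j]_x\le C\eps_j^{\beta-1-2H}$. Since
$H=\frac12-\theta$, the total is at most
\[
C\rho^{-1}\eps_j^{\beta-\theta-1-2H}=C\rho^{-1}\eps_j^{-1+\theta/4}
=C\eps_j^{-1+\theta/8}.
\]
Letting $J\to\infty$, we obtain \eqref{upper} by dominated convergence.

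Now put $\eps=\eps_{3n}$ and
\[
I_n=\int\zeta(x)\zeta(y)\Phi_{3n}(x-y)\dd\pi .
\]
We sum \eqref{ibp} over $n\le j<3n$. The right hand sides telescope, and the
term containing $\Phi_n$ is bounded by $C\eps_n^{-2}=C\eps^{-2/3}$. Since $\pi$
is symmetric,
\[
\int\zeta(x)^2\Phi_{3n}(x-y)\dd\pi-I_n
=\frac12\int(\zeta(x)-\zeta(y))^2\Phi_{3n}(x-y)\dd\pi ,
\]
and this is bounded because $|x|^2|\Phi_{3n}(x)|\le C$. Hence \eqref{upper}
gives
\begin{equation}\label{trace}
\E\big[\chi_{G_n}\,\eps I_n\big]\le C\eps^{\theta/8}.
\end{equation}

\smallskip\noindent\emph{Step 3. Lower bound.}
The number $I_n$ is obtained by adding the values of $\langle R'v,v\rangle$ at
$v=\zeta\cos(k\cdot x)$ and $v=\zeta\sin(k\cdot x)$, and integrating against
$(2\pi)^{-2}\mu(\eps k)\dd k$. Thus $I_n\ge0$, and \eqref{proj} yields
\[
I_n\ge\sum_{i=1}^N\frac{\langle v_i,\Phi_{3n}*v_i\rangle}{|S_i|},
\qquad v_i=\zeta\chi_{S_i}.
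\]
Suppose that $G$ occurs and $m>0$. The image of the measure
$\zeta^2\chi_{\mathcal N}\dd x$ under $u$ has no atoms. Therefore, for any $N$
we can choose the disjoint sets $S_i$ so that $\int_{S_i}\zeta^2\ge m/N$. By
Lemma~\ref{facts}(iii), the total variations of the $v_i$ are bounded by a
constant, so
\[
\langle v_i,\Phi_{3n}*v_i\rangle\ge\|v_i\|_2^2-\|v_i-\Phi_{3n}*v_i\|_1
\ge\frac mN-C_2\eps .
\]
Take $N=\lfloor m/(2C_2\eps)\rfloor$. Since $\sum_i|S_i|^{-1}\ge N^2/|\Omega|$,
we get $I_n\ge mN/(2|\Omega|)$. Thus $\liminf_n\eps I_n\ge cm^2$ on $G$. By
Fatou's lemma and \eqref{trace}, $\E[\chi_Gm^2]=0$.

\smallskip\noindent\emph{Step 4. Conclusion.}
Almost surely, the result of Step 3 holds for all rational choices of $B$,
$t_0$, $\delta$. Let $x\in U$ be a Lebesgue point of $u$ with $u(x)<f(x)$. By
Lemma~\ref{facts}(iii) and the continuity of $f$ in $U$, the event $G$ occurs
for one such choice with $\zeta(x)=1$. Hence
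$|\mathcal N\cap U\cap\{u<f\}|=0$. Changing the sign of the datum gives the
same for $\{u>f\}$. Together with Lemma~\ref{contact}, this shows that
$|\mathcal N\cap U|=0$.

Consequently, almost every point of $U$ is a density point of one of countably
many sets $\{u=t\}$. At such a point both $\{u>t\}$ and $\{u<t\}$ have density
zero. By Lemma~\ref{facts}(iii), $u=t$ in a neighborhood of it.
\end{proof}

\section{The case $H>\frac12$}\label{smooth}

\begin{thm}\label{lip}
Let $\frac12<H<1$ and let $\varphi$ be regular. Almost surely, the minimizer of
\eqref{rof} with datum $f=g+\xi$ is locally Lipschitz in $U$.
\end{thm}

\begin{proof}
Fix a closed disc $B\subset U$ and let $B'$ be the concentric disc of half the
radius. We use Theorem~\ref{multi} in regime (II). Almost surely, for every
sufficiently large integer $K$ its conclusion holds with some $\rho>0$. Fix
such a realization, and take $K\ge2\sup_J\|f_J\|_\infty$. Now
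$\beta-1-\theta=\theta/4$. Splitting into $j$-arcs, we see that every arc of
length at most $1$ driven by $f_J$ satisfies
\begin{equation}\label{sum}
\sum_{j<J}[\nabla\xi_j]_x\le C\rho^{-1}\sum_j\eps_j^{\theta/4}\le C .
\end{equation}
From here on, constants may depend on the realization, but not on $J$.

Let $E_t$ be the superlevel sets of $R(f_J)$. We show that
\begin{equation}\label{gap}
t'-t\le C|z-z'|\qquad\text{for }t<t',\ z\in\partial E_t\cap B',\
z'\in\partial E_{t'}\cap B'.
\end{equation}
As $t'-t\le K$, we may assume that $|z-z'|$ is small. By
Lemma~\ref{facts}(iv) and the inclusion $E_{t'}\subset E_t$, the normals at $z$
and $z'$ are then close. In suitable coordinates centered at $z'$, the sets
$E_{t'}$ and $E_t$ are locally the subgraphs of $\gamma$ and $\gamma+\psi$ over
$[-r,r]$. Here $r$ is a small constant, both functions are uniformly bounded in
$C^{1,1}$, $0\le\psi\le1$, and $\psi(0)\le C|z-z'|$.

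Put $\Lambda(q)=|(-q,1)|_\varphi$ in these coordinates. The equation for
$\gamma$ is $-(\Lambda'(\gamma'))'=f_J(s,\gamma)-t'$, and similarly for
$\gamma+\psi$. Subtracting them, we get
\[
-(a\psi')'=f_J(s,\gamma+\psi)-f_J(s,\gamma)+t'-t,\qquad c\le a(s)\le C .
\]
The derivative of $s$ with respect to arclength on the graph of $\gamma$ has
bounded variation. Hence \eqref{sum} remains true when this graph is
parametrized by $s$. We integrate the equation from $0$ and use \eqref{young}
and the Lipschitz bound on $g$. With $b=a(0)\psi'(0)$, this gives
\[
a\psi'(s)=b-(t'-t)s+e(s),\qquad
|e|\le M\big(\psi(0)+r\|\psi'\|_\infty\big),
\]
where $M$ does not depend on $r$ or $J$.

Put $A=|b|+r(t'-t)$. If $Mr$ is small, then
$\|\psi'\|_\infty\le C(A+M\psi(0))$, and so $|e|\le CM(\psi(0)+rA)$. We
integrate $\psi'$ over $[0,r]$ if $b\le0$, and over $[-r,0]$ if $b>0$. At the
corresponding endpoint,
\[
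0\le\psi(\pm r)\le\psi(0)-crA+CMr\big(\psi(0)+rA\big).
\]
Fixing $r$ small enough, we conclude that $r^2(t'-t)\le rA\le C\psi(0)$. This
proves \eqref{gap}.

A segment joining two Lebesgue points of $R(f_J)$ in $B'$ meets $\partial E_t$
for every $t$ strictly between the values at its ends. Thus \eqref{gap} shows
that the functions $R(f_J)$ are uniformly Lipschitz in $B'$. They converge
uniformly to $u$.
\end{proof}

Theorem~\ref{lip} does not cover the anisotropy studied in \cite{LMM}. For it,
we show directly that the threshold is the same.

\begin{thm}\label{lone}
Let $\frac12<H<1$, $\Omega=\,]0,l_1[\,\times\,]0,l_2[$ and
$|\cdot|_\varphi=\alpha|\cdot|_1$ with $\alpha>0$, and let $g$ be Lipschitz.
With positive probability, $u$ does not attain its maximum on the upper side of
$\Omega$. Almost surely on this event, there are an interval $\mathcal I$ and
$c>0$ such that
\[
|\{t<u\le t'\}|\ge c\,(t'-t)\qquad\text{for all }t<t'\text{ in }\mathcal I .
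\]
In particular, $u$ is then not locally constant on any open set of full
measure.
\end{thm}

\begin{proof}
By \cite[Section 7]{LMM}, $R$ preserves moduli of continuity along the axes, so
$u\in C(\overline\Omega)$. The data for which the event occurs form an open
subset of $C(\overline\Omega)$. This set contains large multiples $sw$ of a
smooth bump $w$, because $R(sw)/s\to w$ in $L^2$ with a common modulus of
continuity. The law of $f$ is non-degenerate, so it has full support, and the
event has positive probability.

Apply Lemma~\ref{gauss}(ii) to $\eps_j\nabla\xi_j$ on finitely many horizontal
segments, with $s=\eps_j^{-\theta/2}$. By the Borel--Cantelli lemma, almost
surely there is $M$ such that
\begin{equation}\label{rows}
\Big|\int_I\big(f(s,y)-f(s,y')\big)\dd s\Big|\le M|y-y'|
\end{equation}
for all intervals $I\subset\,]0,l_1[$ and all $y,y'$. Fix such a realization in
the event. Let $\mathcal I$ be a compact interval lying strictly between the
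maximum of $u$ on the upper side and $\max u$. For $t\in\mathcal I$, the height
$y(t)=\sup\{x_2\colon x\in E_t\}$ stays away from $0$ and $l_2$.

Denote by $E^y$ the horizontal slices of a set $E$. For $S\subset\,]0,l_1[$,
let $\#S$ be the number of its essential boundary points in $]0,l_1[$, and put
\[
e_{y,t}(S)=\alpha\,\#S-\int_S(f(s,y)-t)\dd s .
\]
The functional minimized by $E_t$ is the sum of $\int e_{y,t}(E^y)\dd y$ and
the \emph{vertical term} $\alpha|D_2\chi_E|(\Omega)$.

\smallskip\noindent\emph{Step 1. Cutting.}
Let $r\le r_0$, with $r_0$ small and independent of $t\in\mathcal I$. Almost
every slice $E_t^y$ with $y(t)-r<y<y(t)$ has positive length. Otherwise, the
part $F$ of $E_t$ above a generic empty slice would satisfy
$\Per_1(F,\Omega)\le C|F|$ by minimality, whereas $\Per_1(F,\Omega)\ge|F|/r$.

Removing from $E_t$ its part above the height $y(t)-r$ does not increase the
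vertical term. Hence
\begin{equation}\label{cut}
\int_{y(t)-r}^{y(t)}e_{y,t}(E_t^y)\dd y\le0 .
\end{equation}
A slice of positive length is either full or has a boundary point. Therefore
\eqref{cut} implies
\begin{equation}\label{cap}
\int_{y(t)-r}^{y(t)}\#E_t^y\dd y\le Cr,\qquad
\big|E_t\cap\{x_2>y(t)-r\}\big|\ge cr .
\end{equation}

\smallskip\noindent\emph{Step 2. Filling.}
Let $t<t'$ belong to $\mathcal I$, and suppose that $y(t)-y(t')<d\le r_0/2$. By
\eqref{cut}, there is $y_1\in\,]y(t')-d,y(t')[$ such that $E_{t'}^{y_1}$ has
positive length and $e_{y_1,t'}(E_{t'}^{y_1})\le0$. Let $S$ be a minimizer of
$e_{y_1,t'}$ among subsets of this slice, chosen with positive length. Since
$e_{y_1,t'}(S)\le0$, we have $|S|\ge c$ and $\#S\le C$. By submodularity,
$e_{y_1,t'}(S\cup F)\le e_{y_1,t'}(F)$ for every $F$.

Add the set $S\times\,]y_1,y(t)+d[$ to $E_t$. Each added vertical segment
starts inside the open set $E_t$ and ends outside its closure, so the vertical
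term does not increase. By minimality, \eqref{rows} and \eqref{cap},
\begin{align*}
0&\le\int_{y_1}^{y(t)+d}\big(e_{y,t}(S\cup E_t^y)-e_{y,t}(E_t^y)\big)\dd y\\
&\le\int_{y_1}^{y(t)+d}\Big(-(t'-t)|S\setminus E_t^y|+Cd\,(1+\#E_t^y)\Big)\dd y
\le-c\,d\,(t'-t)+Cd^2 .
\end{align*}
Thus $t'-t\le Cd$. It follows that $y(t)-y(t')\ge c(t'-t)$ for all $t<t'$ in
$\mathcal I$. The second inequality in \eqref{cap} now gives
$|E_t\setminus E_{t'}|\ge c(t'-t)$. The distribution of $u$ is therefore not
purely atomic, which proves the last assertion.
\end{proof}

\section{Examples}

We first return to the ramp considered in the introduction.

\begin{ex}
Let $\Omega$ be a rectangle, $g(x)=x_2$, and let the anisotropy be Euclidean or
$l^1$. Take $\lambda$ so small that $R(g)$ is not constant. By
Lemma~\ref{facts}(i), $u$ is not constant whenever
$\|\xi\|_\infty<\frac12\operatorname{osc}R(g)$. It is also continuous
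\cite{CCN,LMM,Mer}. If $H<\frac12$, Theorem~\ref{stair} shows that $u$ is then a
devil's staircase: it has infinitely many plateaus, they cover almost all of
$\Omega$, and $Du$ is a non-zero measure of pure Cantor type. If $H>\frac12$
and the norm is Euclidean, Theorem~\ref{lip} shows that $Du$ is absolutely
continuous.
\end{ex}

The clean image may also have edges.

\begin{ex}
Let $g$ be piecewise constant on rectangles in the sense of \cite{LMM}, and let
$U$ be the complement of its grid. In the absence of noise, the $l^1$ minimizer
takes finitely many values \cite{LMM}. If $H<\frac12$, then almost surely the
minimizer takes countably many values outside a null set, for any given
anisotropy. If $H>\frac12$, this can fail in the $l^1$ model even for $g=0$, by
Theorem~\ref{lone}. Piecewise constant structure thus survives rough noise, but
can be destroyed by smoother noise.
\end{ex}

\section{Conclusions}

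Staircasing in the plane is a property of the continuous model, and it requires
neither a discretization nor a crystalline anisotropy. Whether it is complete
is decided by the roughness of the noise. Averaging along level lines gains
half a derivative, and the transition takes place when the averaged noise
ceases to be Lipschitz across them. For $H<\frac12$, piecewise constant
minimizers are generic in the sense of probability for every norm, although the
number of pieces need not be finite.

The method has limits. At $H=\frac12$ the exponent $\theta$ vanishes and our
estimates leave no room. The formal computation in the introduction diverges
logarithmically there, which suggests staircasing, but we have no proof.
Theorem~\ref{multi} uses the ordinary differential equation \eqref{ode}, so it
is restricted to the plane. Finally, Lemma~\ref{deriv} relies on the solution
map being a gradient, so the total variation flow would need a different
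argument.

\end{document}
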